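\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PIdeg}{PI.deg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

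\begin{document}

\title{Uniformly bounded multiplicities, Wronskians and null cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a Casselman--Wallach representation of a real reductive Lie group $G_\RR$, and let $G'_\RR$ be a reductive subgroup with algebraic Lie algebra.
M.~Kitagawa characterized the boundedness of the multiplicities in $V|_{G'_\RR}$ in terms of polynomial identities and of coisotropic actions.

We give a short proof of his theorem, covering all seven of its equivalent conditions.
The proof uses neither uniformly bounded families of $\mathcal{D}$-modules, nor Losev's theory of Hamiltonian varieties, nor nuclear spaces.
\end{abstract}

\section{Introduction}

This paper is about the question of when the multiplicities in a branching law stay bounded.
The model for the answer comes from affine homogeneous varieties of a complex reductive group.
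For such a variety, sphericity, multiplicity-freeness of the coordinate ring, commutativity of the invariant differential operators and coisotropy of the action on the cotangent bundle are equivalent \cite[Theorem 25.4]{Ti}.
M.~Kitagawa \cite{Ki1} found the counterpart of this statement for restrictions of infinite-dimensional representations.
Our aim is a much shorter proof of his theorem.

In that theorem, commutativity is relaxed to the finiteness of the following invariant.

\begin{definition}
A \emph{polynomial identity} of a $\CC$-algebra $\calA$ is a non-commutative polynomial over $\mathbb{Z}$ that vanishes identically on $\calA$.
The \emph{PI degree} $\PIdeg(\calA)$ is the supremum of the integers $n$ for which $M_n(\CC)$ satisfies all polynomial identities of $\calA$.
\end{definition}

We work in the setting of \cite[Sections 1 and 3.4]{Ki1}.
Thus $G_\RR$ is a real reductive Lie group and $G'_\RR$ is a reductive subgroup stable under a Cartan involution.
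The corresponding maximal compact subgroups are $K_\RR\supset K'_\RR$, with complexifications $K\supset K'$.
The complexified Lie algebras $\lie g\supset\lie g'$ belong to reductive algebraic groups $G\supset G'$, and there are compatible homomorphisms $G_\RR\to G$ and $G'_\RR\to G'$ with Zariski dense images.
None of these groups has to be connected.

\begin{theorem}[{Kitagawa \cite[Theorem 1.2]{Ki1}}]\label{thm:main}
For a Casselman--Wallach representation $V\neq0$ of $G_\RR$, write $I\subset\U(\lie g)$ for its annihilator and $X\subset\lie g^*$ for the zero set of $\gr I$.
Each of the following statements implies all the others.
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\dim\Hom_{G'_\RR}(V,W)$ is bounded as $W$ runs over the irreducible Casselman--Wallach representations of $G'_\RR$.
\item $\dim\Hom_{\lie g',K'}(V_K,W)$ is bounded as $W$ runs over the irreducible $(\lie g',K')$-modules.
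\item The algebra $\calA:=(\U(\lie g)/I)^{G'}$ has finite PI degree.
\item The Poisson bracket of $(S(\lie g)/\sqrt{\gr I})^{G'}$ is zero.
\item $G'$ acts coisotropically on $X$. That is, $\lie g'x$ is a coisotropic subspace of $\lie gx$ for all $x$ in a dense open subset of $X$.
\item $\calA$ is a finitely generated module over $\mathcal Z(\lie g')$.
\end{enumerate}
Suppose that $V$ is unitarizable, and let $\calH\simeq\int^\oplus\calH_\tau\mathbin{\widehat\otimes}\calM_\tau\,d\tau$ be the decomposition of its Hilbert completion over the unitary dual of $G'_\RR$.
Then one may add to the list:
\begin{enumerate}[label=\upshape(\arabic*),start=7]
\item $\dim\calM_\tau$ is essentially bounded.
\end{enumerate}
\end{theorem}

In (6), $\mathcal Z(\lie g')$ stands for $\U(\lie g')^{G'}$.
This is the center of $\U(\lie g')$ if $G'$ is connected. In general the full center need not map into $\calA$.

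We outline the argument.
Let $\mu\colon\lie g^*\to(\lie g')^*$ be the restriction map and $\lie b'$ a Borel subalgebra of $\lie g'$.
We pass through two auxiliary conditions.
\begin{itemize}
\item[(N)] If $x\in X$ and $\mu(x)$ is nilpotent, then $0\in\overline{G'x}$.
\item[(B)] $\dim(\OO\cap\lie b'^\perp)\le\frac12\dim\OO$ for every coadjoint orbit $\OO\subset X$.
\end{itemize}
The theorem is the combination of four chains:
\begin{align*}
&(3)\Rightarrow(4)\Rightarrow(\mathrm N)\Rightarrow(6)\Rightarrow(3),
&&(\mathrm N)\Rightarrow(\mathrm B)\Rightarrow(5)\Rightarrow(4),\\
&(\mathrm B)\Rightarrow(2)\Rightarrow(1)\Rightarrow(3),
&&(2)\Rightarrow(7)\Rightarrow(3).
\end{align*}

The original proof of (2) rests on the theory of uniformly bounded families of holonomic $\mathcal D$-modules, developed in the separate paper \cite{Ki2}.
We start instead from H.~Yamashita's finiteness criterion \cite{Ya}.
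A.~Aizenbud and D.~Gourevitch \cite{AG} introduced (B), under the name $X$-sphericity.
They showed that it makes Yamashita's criterion applicable when $K$ is in general position, and that it implies (1).
In (2), however, $K$ must contain $K'$, and then the criterion can fail.
Lemma \ref{lem:generic} removes this obstacle.
It is a form of the classical principle that a linear differential system has no more formal solutions at a special point than its generic rank.

The implications $(4)\Rightarrow(5)\Rightarrow(6)$ are deduced in \cite{Ki1} from I.~Losev's structure theory of Hamiltonian varieties \cite{Lo}.
We replace that theory by the computation of one Poisson bracket at a point with closed orbit (Lemma \ref{lem:bracket}) and by two dimension counts.
The computation is in the spirit of the orbit type stratification of a symplectic reduction \cite{SL}.
The first count is an analogue of the isotropy of null cones in \cite[Proposition 5]{TZ}.
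The second uses the link between coisotropy and the fibers of the Borel moment map, which is also found in Finkelberg--Ginzburg--Travkin \cite{FGT}.

The remaining steps follow Kitagawa's strategy, which for compact $G'_\RR$ goes back to Penkov--Serganova \cite{PS}, but with lighter tools.
He derives $(3)\Rightarrow(4)$ from the Cayley--Hamilton theorem through a recursively defined family of identities; we need only one Wronskian.
He derives $(1)\Rightarrow(3)$ from Casselman's embedding theorem and a nilpotency statement; we obtain the nilpotency from a highest weight argument, without his categorical framework.
For (7), we run the usual disintegration argument \cite{Be,Ki1} on $V_K$, whose countable dimension makes nuclear spaces unnecessary.

Besides textbook material, the only quoted result is the Kobayashi--Oshima bound for the lengths of principal series representations (Fact \ref{fact:length}), which concerns a single group.
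We do not treat the companion theorem on induced representations \cite[Theorem 1.5]{Ki1}.
Nor do we reprove the supplementary estimate of the multiplicities by a fixed multiple of $\PIdeg(\calA)$; Theorem \ref{thm:upper} gives a different explicit bound.

Section \ref{sec:PI} contains $(6)\Rightarrow(3)\Rightarrow(4)$.
Sections \ref{sec:upper} and \ref{sec:lower} contain $(\mathrm B)\Rightarrow(2)\Rightarrow(1)$ and $(1)\Rightarrow(3)$, respectively.
The geometric implications are in Section \ref{sec:coiso}, and those involving (7) are in Section \ref{sec:unitary}.

\subsection*{Notation and convention}

Real groups carry the subscript $\RR$, German letters without it are complex Lie algebras, and $(\cdot)_0$ is the identity component.
An orbit $\OO\subset\lie g^*$ always means a $G_0$-orbit.
The annihilator in $\lie g^*$ of a subspace $\lie c\subset\lie g$ is $\lie c^\perp$.

We write $gx$ and $\xi x$ for the coadjoint actions of $g\in G$ and $\xi\in\lie g$.
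The differential of $f\in S(\lie g)$ at $x$ is $d_xf\in\lie g$.
The symplectic form $\omega$ on $\lie gx$ and the Poisson bracket are given by
\begin{equation}\label{eq:KKS}
\omega(\xi x,\eta x)=(\eta x)(\xi)=x([\xi,\eta]),\qquad
\{f_1,f_2\}(x)=x([d_xf_1,d_xf_2]).
\end{equation}

An element $x\in\lie g^*$ is \emph{nilpotent} if all homogeneous elements of $S(\lie g)^G$ of positive degree vanish at $x$, and likewise for $\lie g'$.
There are finitely many nilpotent orbits.
By the Jacobson--Morozov theorem they are stable under scaling, and $x\in\lie gx$ for nilpotent $x$.
Since $I$ meets the center of $\U(\lie g)$ in an ideal of finite codimension, the $G$-stable set $X$ is a union of nilpotent orbits.

The algebra $\calA$ acts faithfully on $V$ by continuous $G'_\RR$-endomorphisms preserving $V_K$.
As $G'$ is reductive, $\gr\calA=(S(\lie g)/\gr I)^{G'}$, and (4) says that $\{f_1,f_2\}$ vanishes on $X$ for all $f_1,f_2\in S(\lie g)^{G'}$.

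We fix a minimal parabolic subgroup $P'_\RR=M'_\RR A'_\RR N'_\RR$ of $(G'_\RR)_0$, decomposed compatibly with the Cartan involution.
We choose a Borel subgroup $B'\subset G'_0$ and a maximal torus $T'\subset B'$ with $\lie a'\subset\lie t'$ and $\lie n'\subset\lie b'\subset\lie p'$.
Put $\lie u':=[\lie b',\lie b']$, and let $W_{\lie g'}$ be the Weyl group.

\section{Polynomial identity}\label{sec:PI}

This section is purely ring theoretic.

A non-zero polynomial of degree $e$ stays non-zero in the free algebra modulo words of length $>e$, and this quotient embeds in a matrix algebra.
Hence \emph{the PI degree is finite if and only if there is a non-zero polynomial identity}.
Our identities will be powers of the standard polynomial
\[
s_m:=\sum_{\sigma}\sgn(\sigma)\,Y_{\sigma(1)}\cdots Y_{\sigma(m)}.
\]
Being multilinear and alternating, $s_m$ vanishes on any algebra spanned by fewer than $m$ elements over a central subalgebra.
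This proves $(6)\Rightarrow(3)$.
It also shows that $s_{n^2+1}$ vanishes on matrices of size at most $n$.

\begin{fact}[Amitsur \cite{Am}]\label{fact:Amitsur}
For a $\CC$-algebra of at most countable dimension, every endomorphism of an irreducible module is a scalar, and every element annihilating all irreducible modules is nilpotent.
\end{fact}

The next proposition gives $(3)\Rightarrow(4)$.

\begin{proposition}
If $n:=\PIdeg(\calA)$ is finite, then $\{\alpha,\beta\}$ is nilpotent for all homogeneous $\alpha,\beta\in\gr\calA$.
\end{proposition}

\begin{proof}
If $\calA$ has an irreducible module of dimension at least $m$, then $M_m(\CC)$ is a quotient of a subalgebra of $\calA$, by Fact \ref{fact:Amitsur} and the Jacobson density theorem.
So all irreducible modules have dimension at most $n$.

We may assume that $\alpha,\beta$ have degrees $p,q\ge1$. Lift them to $a,b\in\calA$ and put
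\[
w:=\sum_\sigma\sgn(\sigma)\;b^{\sigma(0)}\cdot(\ad a)(b^{\sigma(1)})\cdots(\ad a)^n(b^{\sigma(n)}),
\]
where $\sigma$ runs over the permutations of $\{0,\dots,n\}$.
This expression is multilinear and alternating in $1,b,\dots,b^n$.
On each irreducible module these powers are linearly dependent by the Cayley--Hamilton theorem, so $w$ acts by zero.
Thus $w$ is nilpotent.

Let $D:=\{\alpha,\cdot\}$ and $N:=n(n+1)/2$.
The element $w$ has filtration degree at most $N(p+q-1)$, and its class in that degree is the Wronskian
\[
\det\bigl(D^j(\beta^i)\bigr)_{0\le i,j\le n}=0!\,1!\cdots n!\,(D\beta)^N .
\]
To see the equality, note that for a polynomial $\phi$ the element $D^j(\phi(\beta))$ is $(D\beta)^j\phi^{(j)}(\beta)$ plus a combination of lower derivatives of $\phi$ with coefficients independent of $\phi$.
Since $w$ is nilpotent, so is its class, and hence so is $D\beta$.
\end{proof}

\section{Upper bound of multiplicities}\label{sec:upper}

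Here we bound the multiplicities by the dimension of one finite-dimensional quotient of $\gr V_K$.

\subsection{Coinvariants and generic conjugates}

Let $M$ be a $\lie g$-module generated by a finite-dimensional subspace $M_0$.
Filter it by $M_j:=M_{j-1}+\lie gM_{j-1}$ for $j\ge1$.
For a character $\lambda$ of $\lie b'$, let $(\lie b'-\lambda)M$ be the span of the vectors $\eta v-\lambda(\eta)v$ with $\eta\in\lie b'$ and $v\in M$.
The point of the next lemma is that $\lie b'$ is conjugated on one side only.

\begin{lemma}\label{lem:generic}
For every $\lambda$ and every $g_0\in G_0$,
\[
\dim M/(\lie b'-\lambda)M\le\dim\bigl(\gr M/(\Ad(g_0)\lie b')\gr M\bigr).
\]
\end{lemma}

\begin{proof}
View $\mathcal O(G_0)\otimes M$ as a space of $M$-valued regular functions on $G_0$.
Let $R$ be the $\mathcal O(G_0)$-submodule generated by the functions
\[
r_{\eta,v}(g):=(\Ad(g)\eta-\lambda(\eta))v\qquad(\eta\in\lie b',\ v\in M).
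\]
The value at $e$ of any element of $R$ lies in $(\lie b'-\lambda)M$.
For $\xi\in\lie g$ put $\partial_\xi s(g):=\frac{d}{dt}s(\exp(t\xi)g)|_{t=0}$ and $\nabla_\xi s(g):=\partial_\xi s(g)-\xi\cdot s(g)$.
Since $\partial_\xi(\Ad(g)\eta)=[\xi,\Ad(g)\eta]$, we have $\nabla_\xi r_{\eta,v}=-r_{\eta,\xi v}$.
By the Leibniz rule, $\nabla_\xi R\subset R$.

Suppose that the right-hand side of the lemma is $m<\infty$.
Take any $v_0,\dots,v_m\in M$, and choose $j\ge1$ such that they lie in $M_j$.
The linear map
\[
\lie b'\otimes M_{j-1}\to M_j,\qquad \eta\otimes v\mapsto r_{\eta,v}(g)
\]
depends regularly on $g$.
At $g=g_0$ its cokernel has dimension at most $m$, because the associated graded of the cokernel is a quotient of $\gr M/(\Ad(g_0)\lie b')\gr M$.
So the cokernel over the function field of $G_0$ also has dimension at most $m$.
Clearing denominators, we find $f_i\in\mathcal O(G_0)$, not all zero, with $s:=\sum_if_iv_i\in R$.

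Let $k$ be the smallest order of vanishing of the $f_i$ at $e$.
Choose $\xi_1,\dots,\xi_k\in\lie g$ so that the numbers $c_i:=(\partial_{\xi_1}\cdots\partial_{\xi_k}f_i)(e)$ are not all zero.
All lower derivatives of the $f_i$ vanish at $e$, and hence
\[
\sum_ic_iv_i=(\nabla_{\xi_1}\cdots\nabla_{\xi_k}s)(e)\in(\lie b'-\lambda)M .
\]
Thus any $m+1$ vectors are linearly dependent modulo $(\lie b'-\lambda)M$.
\end{proof}

\subsection{$(\lie g,K)$-modules}

The following transversality statement is essentially due to Aizenbud--Gourevitch \cite{AG}. We include its proof.

\begin{lemma}\label{lem:transversal}
If \textup{(B)} holds, then $X\cap\lie k^\perp\cap g_0\lie b'^\perp=\{0\}$ for some $g_0\in G_0$.
\end{lemma}

\begin{proof}
Let $\OO\subset X$ be a non-zero orbit and $\lie g=\lie k\oplus\lie s$ the Cartan decomposition.
For $x\in\OO\cap\lie k^\perp$ we have $\lie kx\subset\lie k^\perp$ and $\lie sx\subset\lie s^\perp$.
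So $\lie gx\cap\lie k^\perp=\lie kx$, which is isotropic by \eqref{eq:KKS}.
This gives the Kostant--Rallis bound $\dim(\OO\cap\lie k^\perp)\le\frac12\dim\OO$.

Let $\Gamma$ be the set of pairs $(g,x)\in G_0\times(\OO\cap\lie b'^\perp)$ with $gx\in\lie k^\perp$.
The map $(g,x)\mapsto(x,gx)$ sends $\Gamma$ to $(\OO\cap\lie b'^\perp)\times(\OO\cap\lie k^\perp)$, with fibers of dimension $\dim G-\dim\OO$.
Hence $\dim\Gamma\le\dim G$.
The non-empty fibers of the projection $\Gamma\to G_0$ are stable under scaling, so they have positive dimension.
Therefore this projection is not dominant.
Choose $g_0$ outside its image for each of the finitely many $\OO$.
\end{proof}

\begin{fact}[{Casselman; see \cite[3.7 and 3.8]{Wa}}]\label{fact:Casselman}
If $W$ is an irreducible $(\lie g',K')$-module, then $W/\lie n'W$ is non-zero and finite dimensional.
\end{fact}

Filter $V_K$ as above, starting from a $K$-stable generating subspace.

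\begin{theorem}\label{thm:upper}
Assume \textup{(B)} and take $g_0$ as in Lemma \ref{lem:transversal}.
For every irreducible $(\lie g',K')$-module $W$,
\[
\dim\Hom_{\lie g',K'}(V_K,W)\le\dim\bigl(\gr V_K/(\Ad(g_0)\lie b')\gr V_K\bigr)<\infty .
\]
\end{theorem}

\begin{proof}
The quotient on the right is a finitely generated $S(\lie g)$-module annihilated by $\gr I$, $\lie k$ and $\Ad(g_0)\lie b'$.
It is therefore supported at $0$, and so it is finite dimensional.

By Fact \ref{fact:Casselman} and Lie's theorem, there is a non-zero $\lie b'$-homomorphism $\ell\colon W\to\CC_\lambda$ for some character $\lambda$.
Every non-zero $T\in\Hom_{\lie g',K'}(V_K,W)$ is surjective.
Hence $T\mapsto\ell\circ T$ is an injection into the dual of $V_K/(\lie b'-\lambda)V_K$, and Lemma \ref{lem:generic} applies.
\end{proof}

This proves $(\mathrm B)\Rightarrow(2)$.
A continuous homomorphism $V\to W$ is determined by its restriction $V_K\to W_{K'}$, so $(2)\Rightarrow(1)$.

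\section{Lower bound of multiplicities}\label{sec:lower}

The goal of this section is to show that the multiplicity spaces detect all of $\calA$, up to nilpotent elements.

\subsection{Highest weights}

\begin{lemma}\label{lem:highest}
Let $\calL$ be a locally $\lie b'$-finite $\lie g'$-module and $d\ge1$.
Assume that each generalized $\lie t'$-weight space $\calL_\lambda$ is annihilated by $J_\lambda^d$, where $J_\lambda\subset\U(\lie t')$ is the maximal ideal of $\lambda$.
If $\phi\in\End_{\lie g'}(\calL)$ annihilates all $\lie b'$-eigenvectors, then $\phi^{d|W_{\lie g'}|}=0$.
\end{lemma}

\begin{proof}
If $\lie u'v=0$ and $J_\lambda^jv=0$, then $J_\lambda^{j-1}v$ consists of eigenvectors, so $J_\lambda^{j-1}\phi(v)=0$.
Hence $\psi:=\phi^d$ annihilates all $\lie u'$-invariant vectors.

Each finitely generated submodule of $\calL$ has a finite filtration by highest weight modules.
So $\calL$ is the direct sum of the generalized eigenspaces of the center of $\U(\lie g')$, and we may assume that there is only one.
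By the Harish-Chandra isomorphism, the set $\Sigma$ of weights of $\lie b'$-eigenvectors in $\calL$ then has at most $|W_{\lie g'}|$ elements.

For a submodule $L$ put $\Sigma(L):=\{\lambda\in\Sigma:L_\lambda\ne0\}$, and suppose $L\ne0$.
By applying $\lie u'$ repeatedly, we see that every weight of $L$ is less than or equal to an element of $\Sigma(L)$.
Thus $\Sigma(L)$ is non-empty, and a maximal element $\lambda$ of it is maximal among all weights of $L$.
Then $\lie u'L_\lambda=0$, so $\psi(L)_\lambda=\psi(L_\lambda)=0$.
We conclude that $\Sigma(\psi(L))\subsetneq\Sigma(L)$, and therefore $\psi^{|\Sigma|}(\calL)=0$.
\end{proof}

\subsection{Casselman--Wallach representations}

Induction below is smooth and not normalized.

\begin{fact}[{Kobayashi--Oshima \cite[Section 4]{KO}}]\label{fact:length}
There is a constant $c$ such that $\Ind_{P'_\RR}^{G'_\RR}(\sigma)$ has length at most $c$ for every irreducible finite-dimensional representation $\sigma$ of $P'_\RR$.
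\end{fact}

The reference treats connected semisimple groups with finite center.
The form above follows because the center of $(G'_\RR)_0$ acts on a principal series by scalars and $(G'_\RR)_0$ has finite index in $G'_\RR$.

\begin{fact}[{Casselman, Wallach; see \cite[4.2 and 11.6]{Wa}}]\label{fact:embedding}
Let $P_\RR$ be a minimal parabolic subgroup of $(G_\RR)_0$.
Then $V$ has a continuous $(G_\RR)_0$-equivariant embedding into $\Ind_{P_\RR}^{(G_\RR)_0}(F)$ for some finite-dimensional, possibly reducible, representation $F$ of $P_\RR$.
\end{fact}

\begin{theorem}\label{thm:lower}
There is an integer $k$ with the following property.
If $a\in\calA$ satisfies $T\circ a=0$ for every continuous $G'_\RR$-homomorphism $T$ from $V$ to an irreducible Casselman--Wallach representation, then $a^k=0$.
\end{theorem}

\begin{proof}
We first construct a module to which Lemma \ref{lem:highest} applies.
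Extend $\lie a'_\RR$ to a maximal abelian subspace of $\lie s\cap\lie g_\RR$.
Choose a Weyl chamber there whose closure contains an element of $\lie a'_\RR$ that is positive on all roots of $\lie n'$.
The corresponding minimal parabolic subgroup $P_\RR$ contains $A'_\RR N'_\RR$.

Embed $V$ as in Fact \ref{fact:embedding}.
Let $V^*$ be the continuous dual, with the contragredient action, and let $E\subset V^*$ consist of the functionals that factor through evaluation at $e$.
This space is $P_\RR$-stable, of finite dimension $d$.
The elements of $V_K$ are real analytic functions on a connected group, so $\U(\lie g)E$ separates the points of $V_K$.

Let $\widetilde\calL\subset V^*$ be the span of the functionals $\ell$ such that
\begin{equation}\label{eq:Jacquet}
(\lie n')^j\ell=0\ \text{ for some }j,\qquad J^d\ell=0\ \text{ for some maximal ideal }J\subset\U(\lie a').
\end{equation}
It contains $E$, because $\lie n'$ raises $\lie a'$-weights.
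It is a $\lie g$-submodule, because $\lie a'$ acts semisimply and $\lie n'$ acts nilpotently on $\lie g$.
Hence $\widetilde\calL$ separates the points of $V_K$.

The compact group $M'_\RR$ centralizes $\lie a'$ and normalizes $\lie n'$.
So \eqref{eq:Jacquet} is preserved when $\ell$ is composed with an $M'_\RR$-isotypic projection of $V$.
By the Peter--Weyl theorem, the submodule $\calL\subset\widetilde\calL$ of $M'_\RR$-finite vectors still separates the points of $V_K$.
It is locally $\lie p'$-finite, and $\lie t'\cap\lie m'$ acts on it semisimply.
Thus $\calL$ and $d$ satisfy the assumptions of Lemma \ref{lem:highest}.

Now take $a$ as in the statement.
By induction on the length, $T\circ a^c=0$ for every homomorphism $T$ from $V$ to a Casselman--Wallach representation of $G'_\RR$ of length at most $c$.
Fact \ref{fact:length} and Frobenius reciprocity then give
\begin{equation}\label{eq:killed}
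\Hom_{P'_\RR}(V,\sigma)\circ a^c=0\qquad\text{for all irreducible finite-dimensional }\sigma .
\end{equation}

Define $\phi\in\End_{\lie g'}(\calL)$ by $\phi(\ell):=\ell\circ a^c$, and let $\ell\in\calL$ be a $\lie b'$-eigenvector.
The span of $M'_\RR\ell$ is finite dimensional, and $A'_\RR N'_\RR$ acts on it by scalars.
It is therefore a sum of irreducible representations $S$ of $P'_\RR$.
Applying \eqref{eq:killed} to the evaluation maps $V\to S^*$, we get $\phi(\ell)=0$.

By Lemma \ref{lem:highest}, $\calL\circ a^k=0$ for $k:=cd|W_{\lie g'}|$.
Hence $a^kV_K=0$, and so $a^k=0$.
\end{proof}

Assume (1), with bound $n$.
The algebra $\calA$ acts on the right on each space $\Hom_{G'_\RR}(V,W)$, and every value of $s_{n^2+1}$ on $\calA$ acts by zero.
By Theorem \ref{thm:lower}, the non-zero polynomial $(s_{n^2+1})^k$ is an identity of $\calA$.
This proves $(1)\Rightarrow(3)$.

\section{Coisotropic action}\label{sec:coiso}

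We now prove $(4)\Rightarrow(\mathrm N)\Rightarrow(6)$ and $(\mathrm N)\Rightarrow(\mathrm B)\Rightarrow(5)\Rightarrow(4)$.
Only the following standard invariant theory is needed.

\begin{fact}[see \cite{PV}]\label{fact:GIT}
For the action of the reductive group $G'$ on $\lie g^*$:
\begin{enumerate}[label=\upshape(\alph*)]
\item $S(\lie g)^{G'}$ is finitely generated and separates closed orbits, and every orbit closure contains a closed orbit.
\item \textup{(Matsushima)} A point with closed orbit has reductive stabilizer.
\item \textup{(Hilbert--Mumford)} If $0\in\overline{G'x}$, then $\lim_{t\to0}\gamma(t)x=0$ for some cocharacter $\gamma$ of $G'$.
\end{enumerate}
\end{fact}

\subsection{Closed orbits and the Poisson bracket}

\begin{lemma}\label{lem:bracket}
Let $x\in\lie g^*$ be non-zero.
Suppose that $x$ and $\mu(x)$ are nilpotent and that $G'x$ is closed.
Then $\{f_1,f_2\}(x)\ne0$ for some $f_1,f_2\in S(\lie g)^{G'}$.
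\end{lemma}

\begin{proof}
Put $y:=\mu(x)$, and let $L\subset G'$ be the stabilizer of $x$.
By nilpotency, $x$ and $y$ lie in the images of the $L$-linear maps $\lie g\to\lie gx$ and $\lie g'\to\lie g'y$.
Since $L$ is reductive and fixes $x$ and $y$, there are $L$-fixed elements $h\in\lie g$ and $h'\in\lie g'$ with $hx=x$ and $h'y=y$.

Set $\xi:=h-h'$.
Then $\xi x=x-h'x$ restricts to zero on $\lie g'$, so $(\eta x)(\xi)=-(\xi x)(\eta)=0$ for all $\eta\in\lie g'$.
In other words, $\xi$ is an $L$-fixed conormal vector to $G'x$ at $x$.
Thus $gx\mapsto\Ad(g)\xi$ is an invariant section of the conormal bundle of $G'x$.

The orbit is smooth and closed, so $f\mapsto df|_{G'x}$ maps its ideal onto the regular sections of the conormal bundle.
As $G'$ is reductive, this map remains surjective on invariants.
Hence there is $f_1\in S(\lie g)^{G'}$ with $d_xf_1=\xi$.

By Fact \ref{fact:GIT}(a), there is a homogeneous $f_2\in S(\lie g)^{G'}$ of degree $m>0$ with $f_2(x)\ne0$.
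Invariance gives $(h'x)(d_xf_2)=0$, and Euler's formula gives $x(d_xf_2)=mf_2(x)$.
Therefore
\[
\{f_1,f_2\}(x)=-(\xi x)(d_xf_2)=-mf_2(x)\ne0.\qedhere
\]
\end{proof}

\begin{proposition}
We have $(4)\Rightarrow(\mathrm N)\Rightarrow(6)$.
\end{proposition}

\begin{proof}
Let $Y$ be the closed $G'$-stable set of all $x\in X$ with $\mu(x)$ nilpotent.
Under (4), Lemma \ref{lem:bracket} shows that $\{0\}$ is the only closed $G'$-orbit in $Y$.
This gives (N).

Let $C:=S(\lie g')^{G'}=\gr\mathcal Z(\lie g')$, with positive-degree part $C_+$.
Then $Y$ is the zero set of the ideal $\lie j:=\gr I+C_+S(\lie g)$.
Under (N), every homogeneous element of $S(\lie g)^{G'}$ of positive degree vanishes on $Y$, and so is nilpotent modulo $\lie j$.
Hence
\[
\gr\calA/C_+\gr\calA=(S(\lie g)/\lie j)^{G'}
\]
is generated by finitely many nilpotent elements, and it is finite dimensional.
By the graded Nakayama lemma, $\gr\calA$ is a finitely generated $C$-module.
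Lifting homogeneous generators gives (6).
\end{proof}

\subsection{Null cone and Borel subgroup}

\begin{fact}[{\cite[Theorem 3.3.7 and Proposition 1.3.30]{CG}}]\label{fact:CG}
Let $\OO$ be a coadjoint orbit of a connected reductive group and $\lie b$ a Borel subalgebra.
If $x\in\OO$ vanishes on $[\lie b,\lie b]$, then $\{x_1\in\OO:x_1|_{\lie b}=x|_{\lie b}\}$ has dimension $\frac12\dim\OO$, and all its subvarieties are isotropic.
\end{fact}

\begin{proposition}
We have $(\mathrm N)\Rightarrow(\mathrm B)$.
\end{proposition}

\begin{proof}
For a cocharacter $\gamma$ of $T'$, let $\lie q_\gamma\subset\lie g$ be the sum of the weight spaces of $\gamma$ with non-negative weights.
It is a parabolic subalgebra, and $\lie q_\gamma^\perp=\{x:\lim_{t\to0}\gamma(t)x=0\}$.
Only finitely many subalgebras arise in this way.

Let $x\in\OO\cap\lie b'^\perp$.
Then $\mu(x)$ vanishes on $\lie b'$, so it is nilpotent.
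By (N) and Fact \ref{fact:GIT}(c), $x\in g\lie q_\gamma^\perp$ for some $\gamma$ and some $g\in G'_0$.
The stabilizer $Q'$ of $\lie q_\gamma$ in $G'_0$ is a parabolic subgroup containing $T'$.
By the Bruhat decomposition, $g\in B'wQ'$ for some $w\in W_{\lie g'}$, and hence $x\in B'\lie q_{w\gamma}^\perp$.
Consequently
\[
\OO\cap\lie b'^\perp=\bigcup_\gamma B'\cdot\bigl(\OO\cap\lie b'^\perp\cap\lie q_\gamma^\perp\bigr).
\]

Since $\lie q_\gamma$ contains a Borel subalgebra of $\lie g$, Fact \ref{fact:CG} shows that each set in parentheses is a finite union of smooth isotropic subvarieties $Z$ of $\OO$.
Let $z\in Z$.
Both $\lie b'z$ and $T_zZ$ lie in $\lie b'^\perp$, so both are $\omega$-orthogonal to $\lie b'z$ by \eqref{eq:KKS}.
Therefore $\lie b'z+T_zZ$ is isotropic.
By equivariance, the action map $B'\times Z\to\OO$ has rank at most $\frac12\dim\OO$ everywhere, and (B) follows.
\end{proof}

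\begin{proposition}
We have $(\mathrm B)\Rightarrow(5)\Rightarrow(4)$.
\end{proposition}

\begin{proof}
Assume (B), and let $\OO\subset X$ be an orbit.
By \eqref{eq:KKS}, the $\omega$-orthogonal complement of $\lie g'x$ in $\lie gx$ is $N_x:=\lie gx\cap\Ker\mu$.
Let $\OO^\circ\subset\OO$ be the dense open $G'_0$-stable subset on which $\dim N_x$ takes its minimum value $m$.
The map $\mu|_{\OO^\circ}$ has constant rank, so its non-empty fibers have dimension $m$.

Take $x\in\OO^\circ$ and put $y:=\mu(x)$. We claim that $N_x\subset\lie g'x$.
After conjugating by $G'_0$, we may assume that $y$ vanishes on $\lie u'$.
Let $p\colon\overline\OO\to(\lie b')^*$ be the restriction map.
The fiber $p^{-1}(p(x))$ contains the preimage in $\OO^\circ$ of $\{y_1\in G'_0y:y_1|_{\lie b'}=y|_{\lie b'}\}$.
Applying Fact \ref{fact:CG} to $G'_0y$, we get the first inequality in
\[
m+\tfrac12\dim\lie g'y\le\dim p^{-1}(p(x))\le\dim p^{-1}(0)\le\tfrac12\dim\OO .
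\]
The second holds because the local fiber dimension of $p$ is upper semicontinuous and invariant under scaling, so it is largest at $0$.
The third is (B) for the orbits in $\overline\OO$.

Since $\dim\OO=m+\dim\lie g'x$, we obtain
\[
\dim N_x=m\le\dim\lie g'x-\dim\lie g'y=\dim(N_x\cap\lie g'x).
\]
This proves the claim.
The union of the sets $\OO^\circ$, over the orbits $\OO$ that are open in $X$, is a dense open $G'$-stable subset of $X$. So (5) holds.

Finally, assume (5), and let $x\in X$ satisfy $N_x\subset\lie g'x$.
For $f_1,f_2\in S(\lie g)^{G'}$ put $\xi_i:=d_xf_i$.
By invariance, every element of $\lie g'x$ vanishes on $\xi_1$ and $\xi_2$.
Hence $\xi_2x\in N_x\subset\lie g'x$, and $\{f_1,f_2\}(x)=(\xi_2x)(\xi_1)=0$.
Such points $x$ are dense in $X$, which gives (4).
\end{proof}

\section{Unitary representation}\label{sec:unitary}

It remains to prove $(2)\Rightarrow(7)\Rightarrow(3)$.
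Let $V$ be unitarizable, with Hilbert completion $(\pi,\calH)$.
We use two standard properties of the decomposition $\calH\simeq\int^\oplus\calH_\tau\mathbin{\widehat\otimes}\calM_\tau\,d\tau$.

\begin{fact}[{\cite[8.4 and 8.6]{Di1}, \cite[Part II, Chapter 1]{Di2}}]\label{fact:integral}
The diagonalizable operators lie in the weak closure of the span of $\pi(G'_\RR)$.
The components of a countable total subset of $\calH$ are total in almost every fiber.
\end{fact}

Let $W_\tau$ be the irreducible $(\lie g',K')$-module of $\calH_\tau$.
Since it is admissible, the $K'_\RR$-finite vectors of the fiber at $\tau$ form the algebraic tensor product $W_\tau\otimes\calM_\tau$.

\begin{lemma}\label{lem:disintegration}
For almost all $\tau$ there are $(\lie g',K')$-homomorphisms $p_\tau\colon V_K\to W_\tau\otimes\calM_\tau$, with dense image and $\calA$-stable kernel, such that $v=(p_\tau v)_\tau$ for every $v\in V_K$.
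\end{lemma}

\begin{proof}
Choose measurable representatives for a countable basis of $V_K$, and extend linearly to define $p_\tau$.
We will discard countably many null sets, letting $v$, $v'$, $\xi$ and $a$ run over bases of $V_K$, $V_K$, $\lie g'_\RR$ and $\calA$.
The image of $p_\tau$ is dense almost everywhere by Fact \ref{fact:integral}.

Almost everywhere, $p_\tau$ commutes with a countable dense subgroup of $K'_\RR$, and hence with $K'_\RR$ by continuity.
Its image then lies in $W_\tau\otimes\calM_\tau$.
By Fubini's theorem, the identities
\[
\pi(\exp t\xi)v-v=\int_0^t\pi(\exp s\xi)\,\xi v\,ds\qquad(t\in\mathbb Q)
\]
hold in almost every fiber.
Dividing by $t$ and letting $t\to0$ gives $\xi p_\tau v=p_\tau\xi v$.

Let $a^*\in\U(\lie g)$ be the formal adjoint of a representative of $a$.
The equality $\langle Tav,v'\rangle=\langle Tv,a^*v'\rangle$ holds for $T\in\pi(G'_\RR)$.
By Fact \ref{fact:integral}, it holds for every diagonalizable $T$.
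Hence, almost everywhere,
\[
\langle p_\tau av,p_\tau v'\rangle=\langle p_\tau v,p_\tau a^*v'\rangle\qquad\text{for all }v,v'\in V_K .
\]
Since the image of $p_\tau$ is dense, $p_\tau v=0$ implies $p_\tau av=0$.
\end{proof}

\begin{theorem}
We have $(2)\Rightarrow(7)\Rightarrow(3)$.
\end{theorem}

\begin{proof}
As $p_\tau$ has dense image, $\varphi\mapsto(\mathrm{id}\otimes\varphi)\circ p_\tau$ embeds the continuous dual of $\calM_\tau$ into $\Hom_{\lie g',K'}(V_K,W_\tau)$.
So (2) implies (7).

Suppose that $\dim\calM_\tau\le n$ almost everywhere.
Then the $K'$-isotypic components of $W_\tau\otimes\calM_\tau$ are finite dimensional, so $p_\tau$ is surjective.
By Lemma \ref{lem:disintegration}, $\calA$ acts on $W_\tau\otimes\calM_\tau$ by $(\lie g',K')$-endomorphisms.
By Schur's lemma, it acts through $\End(\calM_\tau)$.
Hence every value $a$ of $s_{n^2+1}$ on $\calA$ satisfies $p_\tau av=0$ for all $v\in V_K$ and almost all $\tau$.
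Thus $a=0$, and (3) holds.
\end{proof}

All four chains of the introduction are now established, and Theorem \ref{thm:main} is proved.

\end{document}
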